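\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Exact weak-field law for dynamical localization in the
random-dimer model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far a wavepacket spreads in a random-dimer lattice under
a weak electric field $F$. When the dimers are resonant, the time-averaged
mean-square displacement saturates at a value proportional to $1/F$,
compared with $1/F^2$ in a perfect chain and a bounded value for unpaired
disorder. We obtain the exact asymptotics of every moment of order
$q>1/2$, including its amplitude, and the limiting density profile on the
scale $F^{-2/3}$. These quantities are self-averaging and are reached long
before one Bloch period. The inverse participation ratio, in contrast,
does not vanish as $F\to0$. The results are proved for binary disorder of
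fixed strength, with one resonant value of the strength excluded.
\end{abstract}

\maketitle

\section{Introduction}

Short-range correlations can restore transport in a disordered chain. The
standard example is the random-dimer model of Dunlap, Wu and Phillips
\cite{DWP}, whose localization length diverges at two resonant energies.
At zero field the model is well understood. Localization away from a
finite set of energies was proved in Refs.~\cite{DBG,Rang}. The growth
exponent $q-1/2$ of the $q$th moment was established in
Refs.~\cite{JSS,JS}, and Krapivsky and Luck \cite{KL} predicted the
associated $|n|^{-3/2}$ tail of the density.

Dom\'{\i}nguez-Adame, S\'anchez and Diez \cite{DSD} asked what remains of
this effect in a uniform field. From the inverse participation ratio (IPR)
computed at $F=0.02$, they concluded that the field localizes the packet,
but much less effectively for resonant dimers than for unpaired defects.
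The first half of this conclusion is now a theorem. Dynamical localization
in a field was proved for small bounded potentials in Ref.~\cite{OP}, and
for all bounded potentials by Aloisio and by Sun and Wang \cite{Alo,SW}.
Recent work treats interacting particles as well \cite{DHLV,SKK}. These
theorems also cover the perfect chain, so they cannot confine the packet
to less than the Bloch length $1/F$ or distinguish between kinds of
disorder. To our knowledge, the weak-field size of the packet in the dimer
lattice has not been determined.

Here we determine it. We prove a bound on the packet that is uniform in
time and field, and then find the limiting profile and moments exactly.
The profile is built from the exponential of a Brownian motion. Rifkind
and Vir\'ag \cite{RV} found that shape for eigenvectors of finite, weakly
disordered chains, and Nakano \cite{Nak} found a time-changed version for
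decaying potentials. Our last step follows their approach. Most of the
work lies in reducing the long-time dynamics of an infinite, tilted chain
with binary disorder to such a finite problem without losing even a
logarithm of $F$.

\section{Model}

We set $e=\hbar=1$ and take the hopping equal to one, its sign being
irrelevant. The Hamiltonian is
\begin{equation}
(Hu)(n)=u(n+1)+u(n-1)+(v_n-Fn)u(n),\qquad n\in\mathbb Z,\quad F>0 .
\end{equation}
Each $v_n$ equals $E_B$ with probability $p\in(0,1)$ and $E_A$ otherwise,
and $\Delta=|E_A-E_B|>0$. In the \emph{unpaired} lattice the $v_n$ are
independent. In the \emph{paired} lattice $v_{2j}=v_{2j+1}$, and different
cells $\{2j,2j+1\}$ are independent, as in Refs.~\cite{DBG,JSS,KL}. We
consider two cases:
\begin{itemize}
\item \emph{resonant}: paired, with $\Delta<2$ and $\Delta\ne\sqrt2$;
\item \emph{nonresonant}: unpaired with any $\Delta$, or paired with
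$\Delta>2$ and $\Delta\ne2\sqrt2$.
\end{itemize}
The values $\sqrt2$ and $2\sqrt2$ are exceptional already at zero field
\cite{DBG}.

The spectrum of $H$ is discrete and simple. We denote the eigenvalues by
$E_\alpha$, the real normalized eigenvectors by $\phi_\alpha$, and the
spectral projector on a set $J$ by $P_J$. The packet is
$\psi(t)=e^{-itH}\delta_0$, and we study
\begin{equation}
\mathrm{IPR}(t)=\sum_n|\psi_n(t)|^4,\qquad
\rho_\tau(n)=\frac1\tau\int_0^\infty e^{-t/\tau}|\psi_n(t)|^2dt,\qquad
\langle|n|^q\rangle_\tau=\sum_n|n|^q\rho_\tau(n).
\end{equation}
The infinite-time average is
$\rho_\infty(n)=\sum_\alpha\phi_\alpha(0)^2\phi_\alpha(n)^2$. Expectations
are written $\E$. The positive constants $c$ and $C$ may change from line
to line and never depend on $F$, which is always taken sufficiently small.

\section{Results and discussions}

The reference case is the perfect chain, where
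$\sum_nn^2|\psi_n(t)|^2=8F^{-2}\sin^2(Ft/2)$ \cite{DK}. Both random
lattices confine the packet far more tightly.

\medskip\noindent\textbf{Result I.} \emph{For all $R\ge1$,}
\begin{equation}
\E\sup_t\sum_{|n|\ge R}|\psi_n(t)|^2\le
\begin{cases}
CR^{-1/2}\exp[-c\min(F^2R^3,R)] & \text{(resonant)},\\
Ce^{-cR} & \text{(nonresonant)}.
\end{cases}
\label{I}
\end{equation}

If half of the probability lies in $|n|<R$, the IPR is at least $1/(8R)$.
Hence $\inf_t\mathrm{IPR}(t)\ge1/(8R)$ with probability at least
$1-CR^{-1/2}$, in both cases and however weak the field. The two cases
differ instead in their moments. In the nonresonant case all moments stay
bounded as $F\to0$.

To describe the resonant case, let $W$ be a standard two-sided Brownian
motion and define the parameter-free function
\begin{equation}
\Pi(y)=\int_{-\infty}^{\infty}d\lambda\;
\E\,\frac{e^{Y_\lambda(y)}}{\int e^{Y_\lambda(y')}dy'},\qquad
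Y_\lambda=W(S_\lambda)-\frac{|S_\lambda|}2,\qquad
S_\lambda(y)=\frac{(\lambda+y)^3-\lambda^3}3 .
\label{Pi}
\end{equation}
Put also
\begin{equation}
\sigma_\pm^2=\frac{\Delta^2}{4-\Delta^2}\Bigl(\frac p{1-p}\Bigr)^{\pm1},
\qquad m_q=\int|y|^q\,\Pi(y)\,dy .
\end{equation}

\medskip\noindent\textbf{Result II.} \emph{In the resonant case, let
$F\to0$ with $\tau F^{2/3}\to\infty$, the value $\tau=\infty$ being
allowed. Let $q>1/2$, and let $g$ be continuous with $|g(y)|\le C|y|^q$.
Then $0<m_q<\infty$ and}
\begin{equation}
F^{-1/3}\sum_ng(F^{2/3}n)\rho_\tau(n)\longrightarrow
\frac1{\pi\sqrt{4-\Delta^2}}\sum_\pm\int g(y)\,\Pi(\sigma_\pm^{2/3}y)\,dy .
\label{II}
\end{equation}
\emph{The left side is not averaged over disorder, and the mean absolute
difference of the two sides tends to zero. In particular,}
\begin{equation}
\langle|n|^q\rangle_\tau\simeq
\frac{m_q\sum_\pm\sigma_\pm^{-2(q+1)/3}}{\pi\sqrt{4-\Delta^2}}\,
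F^{-(2q-1)/3},\qquad
\langle n^2\rangle_\tau\simeq
\frac{m_2\sqrt{4-\Delta^2}}{\pi\Delta^2}\,
\frac{p^2+(1-p)^2}{p(1-p)}\,\frac1F .
\label{moments}
\end{equation}

The exponents have a simple interpretation. At detuning $\epsilon$ from a
resonance, the backscattering rate is of order $\epsilon^2$. The field
changes the detuning by $FR$ over a distance $R$, so transparency ends
when $F^2R^3\sim1$. Only an energy window of width $F^{1/3}$ travels that
far, and it contributes $F^{1/3}F^{-2q/3}$ to the $q$th moment. We now
give the proofs.

\medskip\noindent\emph{Transfer matrices.}
For a solution of the difference equation $Hu=Eu$, let
$U_j=(u(2j),u(2j-1))^T$ and let $e_j=E+2Fj$ be the local energy. Then
\[
U_{j+1}=A(e_j+F-v_{2j+1})A(e_j-v_{2j})U_j,\qquad
A(w)=\begin{pmatrix}w&-1\\1&0\end{pmatrix}.
\]
Write $U_b=T(b,a)U_a$. We shall need only local energies in a fixed
bounded set. Let $d(e)$ be the distance from $e$ to $\{E_A,E_B\}$. Put
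$h(e)=\max\{F^{1/3},\min(1,d(e))\}$ in the resonant case and $h=1$
otherwise. For an interval of cells define
\[
\Gamma=\sum_{a\le j<b}h(e_j)^2,\qquad M=\max_{a\le i,j\le b}\|T(i,j)\| .
\]
We claim that, for every $r\ge1$ and every fixed unit vector $U$,
\begin{gather}
\E M^r\le C_re^{C_r\Gamma},\label{mom}\\
\Prob\{|T(b,a)U|\le\nu^2e^{c\Gamma}\}\le Ce^{-c\Gamma}.\label{grow}
\end{gather}
Here $\nu=1$, except in the paired lattice with $\Delta>2$, where
$\nu=\min\{1,F+\min_jd(e_j)\}$.

Fix a small $h_0$. The interval splits into at most five stretches, on
each of which either $d(e_j)<h_0$ or $d(e_j)\ge h_0$.
Equation~(\ref{mom}) is trivial where $h$ is bounded below. For
Eq.~(\ref{grow}) it suffices to cut the stretches into \emph{expanding}
blocks. These are blocks with $\Gamma\le C$ across which, for any incoming
vector, the logarithm of the norm has an increment $Z$ with $\E Z\ge c$
and $\E e^{|Z|}\le C$. Indeed, $\E e^{-sZ}\le e^{-c'}$ for some small
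$s>0$, and successive conditioning and Markov's inequality give
Eq.~(\ref{grow}). A bounded number of leftover pieces with $\Gamma\le C$
only changes the constants. There are three situations.

(i) \emph{Unpaired lattice, or $d\ge h_0$.} Consider first independent,
identically distributed matrices $T_j$. Suppose that $\E\log|T_1U|$ has a
positive average under every stationary distribution of the direction of
the unit vector $U$. Then $\min_U\E\log|T_n\cdots T_1U|>0$ for some $n$.
Otherwise, Ces\`aro averages of the direction laws started from minimizing
vectors would accumulate at a stationary distribution with nonpositive
average. The conclusion survives small perturbations of the matrices and
passes to multiples of $n$. By compactness in $e$, blocks of a fixed
length are therefore expanding for small $F$ once the hypothesis holds at
$F=0$.

Furstenberg's theorem \cite{Fur} gives the hypothesis when the matrices
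generate an unbounded group that preserves no finite set of lines. In the
unpaired lattice the group contains $A(w)^{-1}A(w')$ and $A(w)A(w')^{-1}$,
with $w=e-E_A$ and $w'=e-E_B$. These are shears along different axes,
which suffices.

In the paired lattice the generators are $A(w)^2=wA(w)-1$ and $A(w')^2$,
with $ww'\ne0$. They have no common complex eigenvector, so the group is
unbounded and fixes no line. An unbounded group cannot preserve a finite
set of three or more lines. If it preserves a pair, some generator swaps
the two lines and has zero trace, say $w^2=2$. If the other generator also
swaps them, then $\Delta=2\sqrt2$. If not, the product swaps them, its
trace $w'(w'-2w)$ vanishes, and $\Delta=\sqrt2$. Both values are excluded.

(ii) \emph{Near a resonance.} Let $E_c$ be the nearby site energy, $p_c$
its probability and $E_o$ the other site energy. Put
$\epsilon_j=e_j-E_c$, $E_c-E_o=2\cos k$ with $0<k<\pi$, and
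\[
z_j=[u(2j)-e^{-ik}u(2j-1)]/\sqrt{\sin k}.
\]
The map $U_j\mapsto z_j$ preserves area. Each cell therefore acts as
$z\mapsto e^{i\Theta}(z+r\bar z)/\sqrt{1-|r|^2}$. Expanding in $\epsilon$
and using $F\le h^3$, we find
\[
\Theta=\eta-\epsilon/\sin k+O(h^2),\qquad r=O(h).
\]
Here $\eta=\pi$ for an $E_c$ cell and $\eta=2k$ for an $E_o$ cell. For an
$E_c$ cell, $r=i\epsilon e^{-ik}\cot k+O(h^2)$.

Substitute
$z_j=(\zeta_j+\kappa\epsilon_j\bar\zeta_j)/\sqrt{1-|\kappa\epsilon_j|^2}$.
To first order this leaves $\Theta$ unchanged and adds
$\kappa\epsilon(1-e^{-2i\eta})$ to $r$. Since $e^{4ik}\ne1$, we can choose
$\kappa$ so that
\[
r_j=\epsilon_j\xi_j+\epsilon_j^2\xi_j'+O(h^3),\qquad \E\xi_j=0,
\]
with $\xi_j$ and $\xi_j'$ depending only on the type of cell $j$. On an
$E_c$ cell we still have $|\xi_j|=|\cot k|$. The zero mean then gives
\[
\sigma^2\equiv\E|\xi_j|^2=\frac{p_c}{1-p_c}\cot^2k,
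\]
which is $\sigma_+^2$ at $E_B$ and $\sigma_-^2$ at $E_A$. For
$X_j=\log|\zeta_j|^2$ and $\theta_j=\arg\zeta_j$ we obtain
\begin{align}
X_{j+1}-X_j&=2\epsilon_j\,\mathrm{Re}(\xi_je^{-2i\theta_j})
+\epsilon_j^2\bigl[|\xi_j|^2+\mathrm{Re}(2\xi_j'e^{-2i\theta_j}
-\xi_j^2e^{-4i\theta_j})\bigr]+O(h^3),\label{X}\\
\theta_{j+1}-\theta_j&=\eta_j-\epsilon_j/\sin k
+\epsilon_j\,\mathrm{Im}(\xi_je^{-2i\theta_j})+O(h^2).\label{theta}
\end{align}
These are modified Pr\"ufer variables of the kind used in Ref.~\cite{JSS}.
Up to $O(\Gamma)$, $X$ is a martingale with increments $O(h)$. Azuma's
maximal inequality, applied to two initial vectors, proves
Eq.~(\ref{mom}).

For $s=1,2$ the number $\chi_s=\E e^{2is\eta_j}=p_c+(1-p_c)e^{4isk}$
differs from one, because $\Delta\ne0,\sqrt2$. Take $N$ consecutive cells
with $h(e_j)\le h$. By Eq.~(\ref{theta}),
$(1-\chi_s)\sum_je^{2is\theta_j}$ is a martingale with bounded increments,
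up to $O(1+Nh)$. Thus, for any initial phase,
\begin{equation}
\E\Bigl|\frac1N\sum_je^{2is\theta_j}\Bigr|^2\le C(N^{-1}+h^2),
\qquad s=1,2 .
\label{avg}
\end{equation}

Now take a block of $\lceil h^{-2}\rceil$ cells, where $h$ is the value at
its first cell. Either the initial $|\epsilon|$ equals $h$ or $F=h^3$. In
both cases $\sum\epsilon_j^2\ge c$ and $\Gamma\le C$. Apply
Eq.~(\ref{avg}) to groups of about $1/h$ cells, on which $\epsilon_j^2$
varies by $O(h^3)$. The mean increment of $X$ across the block is then
$\sigma^2\sum\epsilon_j^2+O(h^{1/2})$. The block is expanding if $h_0$ is
small.

(iii) \emph{Paired lattice, $\Delta>2$, $d<h_0$.} Define $E_c$, $E_o$ and
$\epsilon_j$ as before. Now $A(e_j-E_o)^2$ is hyperbolic, with eigenvalues
tending to $\Lambda>1$ and $1/\Lambda$ as $\epsilon_j\to0$. Write $U_j$ in
its eigenbasis, and multiply the contracting coordinate by
$|\epsilon_j|+F$. This change of norm costs at most the factor $\nu^2$ in
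Eq.~(\ref{grow}). In the new coordinates the cell matrices are bounded. Up
to $O(|\epsilon_j|+F/|\epsilon_j|)$ they equal
\[
\begin{pmatrix}\Lambda&0\\0&1/\Lambda\end{pmatrix}\quad\text{or}\quad
-\begin{pmatrix}1&\kappa'\,\mathrm{sgn}\,\epsilon_j\\0&1\end{pmatrix}.
\]
Here $\kappa'\ne0$, since the first-order term of $A(\epsilon)^2$ has no
real eigenvector.

With a suitable sign convention, these matrices act on the ratio $y$ of
the coordinates by $y\mapsto\Lambda^2y$ and $y\mapsto y+|\kappa'|$. Every
finite $y$ can reach $(0,\infty)$, where both maps move points strictly to
the right. So the only stationary distribution sits at $y=\infty$, where
the mean growth is $(1-p_c)\log\Lambda>0$. The criterion in (i) gives
expanding blocks for $C_1F\le|\epsilon_j|<h_0$, with $C_1$ large and $h_0$
small. Only a bounded number of cells remain. This completes the proof of
Eqs.~(\ref{mom}) and (\ref{grow}).

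\medskip\noindent\emph{Local spectral weight.}
Let $J$ be an interval centered at $E$ with $|J|\le1/N$. Take the solution
with $u(x)=0$ and $u(x+1)=1$. Restrict it to $n>x$ and cut it off linearly
over $N$ sites, obtaining a vector $w$. Then $\|w\|\le CM\sqrt N$ and
$\|(H-E)w-\delta_x\|\le CM/\sqrt N$, where $M$ refers to these sites at
energy $E$. Applying $P_J$ gives
\begin{equation}
\|P_J\delta_x\|^2\le CM^2/N .
\label{weight}
\end{equation}

\medskip\noindent\emph{Eigenvectors at two distant points.}
Let $L$ be an integer with $FL\le C$, and let $I$ be an interval of length
$1/L$ centered at a bounded energy $E$. Put $\gamma=Lh_*^2$, where
$h_*=\max\{F^{1/3},\min(1,d(E)+FL)\}$ in the resonant case and $h_*=1$
otherwise. With $\Phi_\alpha(j)=(\phi_\alpha(2j),\phi_\alpha(2j-1))^T$, we
show that
\begin{equation}
Q_I(m)=\sum_{E_\alpha\in I}|\Phi_\alpha(0)|\,|\Phi_\alpha(m)|
\quad\text{satisfies}\quad
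\E\,Q_I(m)^2\le CL^{-2}e^{-c\gamma}
\label{Q}
\end{equation}
for $2L\le|m|\le20L$. We use the two-box strategy of multiscale analysis
\cite{vDK,Chu}, arranged so that every loss depends on $\gamma$ rather
than on $L$.

For $|j|\le30L$ we have $h(e_j)\le Ch_*$. Hence any
$N_*=\lceil L/(1+\gamma)\rceil$ consecutive cells have $\Gamma\le C$. Let
$\mu_j=\sum_{E_\alpha\in I}|\Phi_\alpha(j)|^2$. Equations~(\ref{mom}) and
(\ref{weight}) give
\begin{equation}
\E\mu_j^r\le C_r[(1+\gamma)/L]^r .
\label{mu}
\end{equation}
Since $Q_I(m)^2\le\mu_0\mu_m$, we may assume that $\gamma$ is large.

For any energy in $I$, a stretch of $\lfloor\delta L\rfloor$ cells in this
range then has
\begin{equation}
c_\delta\gamma\le\Gamma\le C\delta\gamma .
\label{Gam}
\end{equation}
The upper bound is clear. So is the lower bound if $h_*=F^{1/3}$ or
$d(E)\ge200FL$. In the remaining case $h_*\le201FL$, and at least half of
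the equally spaced $e_j$ have $d(e_j)\ge\delta FL/8$.

Attach to the cell $m$ the asymmetric box from $a=m-L$ to
$b=m+\lfloor\delta L\rfloor$. Fix a unit vector $U$, and put $w=T(m,a)U$,
$T=T(b,m)$ and $G=e^{c_1\gamma}$. Consider the two polynomials in the
energy
\[
\mathcal P_1=w^Tw-G^2\,\mathrm{tr}\,T^TT,\qquad
\mathcal P_2=(Tw)^TTw-G^2w^Tw .
\]
For suitable small $\delta$ and $c_1$, and for each fixed $E'\in I$,
\begin{equation}
\Prob\{\min(\mathcal P_1,\mathcal P_2)(E')<1\}\le Ce^{-c\gamma}.
\label{fixed}
\end{equation}
To see this, discard events of exponentially small probability.
Equations~(\ref{grow}) and (\ref{Gam}) give $|w|\ge e^{c_2\gamma}$, with
$c_2$ independent of $\delta$. Equation~(\ref{mom}) gives
$\|T\|\le e^{c_2\gamma/2}$ if $\delta$ is small. Since $T$ is independent
of $w$, Eq.~(\ref{grow}) also gives $|Tw|\ge e^{c_\delta'\gamma}|w|$. It
remains to take $c_1$ small.

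For paired disorder with $\Delta>2$ we have $\gamma=L$, and the factor
$\nu^2$ is harmless unless $\nu<L^{-3}$. In that case all cell matrices of
the box are within $O(L^{-2})$ of $-1$ or of $A(E_c-E_o)^2$. We choose $U$
to be the expanding vector of the latter, with $E_c$ the site energy
nearest to $E+2Fm$. The solution then stays within an angle $O(1/L)$ of
$U$. Up to a bounded overall factor, it grows by $\Lambda$ at each $E_o$
cell. Chernoff's bound on the number of these cells gives the same growth
estimates, and hence Eq.~(\ref{fixed}).

At an energy where both polynomials are positive, every solution obeys
\begin{equation}
|U_m|\le2(|U_a|+|U_b|)/G .
\label{regular}
\end{equation}
Indeed, conservation of the Wronskian bounds the component of $U_m$ normal
to $w$ by $|U_a|/|w|\le|U_a|/(G\|T\|)$. Applying $T$ then bounds the
component along $w$ by $(|U_b|+|U_a|/G)/G$.

Next we count zeros. Cut the box into at most $C\gamma$ pieces of at most
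$N_*$ cells, and let $M_i$ be their maxima at energy $E$. For complex $E'$
with $|E'-E|\le2/L$, the transfer matrix of a piece has norm at most
$M_i(1+CM_i/L)^{N_*}\le M_ie^{CM_i}$. Therefore
$\log|\mathcal P_{1,2}|\le C\gamma+C\sum_iM_i$ on this disk, and the right
side has mean at most $C\gamma$. By Jensen's formula, the expected number
of zeros in $I$, counted on the event $\mathcal P_{1,2}(E)\ge1$, is at
most $C\gamma$.

Call an energy bad for a box if $\min(\mathcal P_1,\mathcal P_2)\le0$. The
boxes of $0$ and $m$ are disjoint, hence independent. If they have a
common bad energy in the closure of $I$, the smallest one is the left end
of $I$ or a zero of one of the four polynomials. Condition on the box that
supplies the zero, and apply Eq.~(\ref{fixed}) to the other box. A common
bad energy thus has probability at most $C(1+\gamma)e^{-c\gamma}$.

When there is no common bad energy, each eigenvector with $E_\alpha\in I$
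obeys Eq.~(\ref{regular}) at $0$ or at $m$. Then $Q_I(m)$ is at most $2/G$
times a sum of four terms $\sqrt{\mu_i\mu_j}$. When there is one, we use
$Q_I(m)^2\le\mu_0\mu_m$. Equation~(\ref{mu}) and the Cauchy--Schwarz
inequality now give Eq.~(\ref{Q}).

\medskip\noindent\emph{Proof of Result I.}
We prove slightly more. Let $0\le d_0\le1$, and let $f$ range over the
functions with $|f|\le1$ that vanish where $d(E)<d_0$. In the resonant
case,
\begin{equation}
\E\sup_f\sum_{|n|\ge R}|(f(H)\delta_0)(n)|^2
\le CR^{-1/2}\exp[-c\min(F^2R^3,R)-cd_0^2R].
\label{tail}
\end{equation}
Result I corresponds to $d_0=0$ and $f(E)=e^{-itE}$. We may take $R$
large.

We first dispose of large distances and energies. Put
$V_0=4+\max(|E_A|,|E_B|)$. If $|E+Fn|\ge V_0$ for all $E\in J$, the
eigenvalue equation gives
$4\|P_J\delta_n\|\le\|P_J\delta_{n-1}\|+\|P_J\delta_{n+1}\|$. If this
holds for all $|n-x|<r$, iteration gives $\|P_J\delta_x\|\le2^{-r}$.

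For $FR\ge4V_0$, apply this to $J=\{|E|\le FR/2\}$ at each $|x|\ge R$,
with $r=|x|/4$. Apply it also to the complement of $J$ at $x=0$, with
$r=R/4$. The sum in Eq.~(\ref{tail}) is then at most $Ce^{-cR}$. For
$FR<4V_0$, the energies $|E|>5V_0$ carry weight at most $4^{-R}$ in
$\delta_0$. So we may assume that $FR$ and $E$ are bounded.

Let $L=\lfloor R/10\rfloor$, and divide the energies into intervals $I$ of
length $1/L$ with centers $E_I$. Let $\chi(n)$ equal one for
$R\le|n|\le2R$, vanish outside $2R/3\le|n|\le5R/2$, and have slope
$O(1/R)$. Put $y_I=\chi P_If(H)\delta_0$. The sum
$\sum_I[1+L^2(E-E_I)^2]^{-1}$ is bounded uniformly in $E$. The
Cauchy--Schwarz inequality in the eigenbasis therefore gives
\[
\Bigl\|\sum_Iy_I\Bigr\|^2
\le C\sum_I\bigl(\|y_I\|^2+L^2\|(H-E_I)y_I\|^2\bigr)
\le C\sum_I\ \sum_{2L\le|m|\le20L}Q_I(m)^2 .
\]
The second step uses $[H,\chi]=O(1/L)$ and $|E-E_I|\le1/L$ on $I$. The
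right side does not depend on $f$. By Eq.~(\ref{Q}), its mean is at most
$CL^{-1}\sum_Ie^{-c\gamma}$.

In the nonresonant case $\gamma=L$, which gives $Ce^{-cR}$. In the
resonant case $\gamma\ge cL\min(1,d(E_I)^2)+cF^2L^3$, and only intervals
with $d(E_I)\ge d_0-1/L$ contribute. The Gaussian sum over $I$ gives the
right side of Eq.~(\ref{tail}). Summing over the shells $R,2R,4R,\dots$
completes the proof.

\medskip\noindent\emph{Reduction of Result II to the resonant windows.}
From now on $\ell=F^{-2/3}$ and $N=\lfloor F^{-1/2}\rfloor$. By Result I,
the regions $|n|<\delta\ell$ and $|n|>\ell/\delta$ contribute
$O(\delta^{q-1/2})$ in mean to Eq.~(\ref{II}), uniformly in $F$ and
$\tau$. It is thus enough to treat $g$ with compact support not containing
the origin. The same bound and monotone convergence then give
$m_q<\infty$.

Translation by a cell changes $H$, in law, only by a constant. We may
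therefore start the packet at $x=2j$, and average the mean absolute error
in Eq.~(\ref{II}) over $0\le j<N$. Note that $x\ll\ell$ and
$Fx\ll F^{1/3}$.

Let $0\le f_0\le1$ be smooth, compactly supported and equal to one on
$[-D,D]$. Let $f(E)$ be the sum of $f_0((E-E_c)/F^{1/3})$ over the two
resonances. Denote by $\rho^f_\tau$ the profile with initial state
$f(H)\delta_x$. By Eq.~(\ref{tail}) for $1-f$ and the Cauchy--Schwarz
inequality, using $\rho_\tau^f$ changes the left side of Eq.~(\ref{II}) by
$O(e^{-cD^2})$ in mean. We fix $D$, allow the constants to depend on it,
and let $D\to\infty$ at the end.

For energies in these windows, the region $|n|\le K\ell$ has
$\Gamma\le C_K$. By Eqs.~(\ref{mom}) and (\ref{weight}), all moments of
$\|P_J\delta_n\|^2/(|J|+1/\ell)$ are bounded there, for intervals $J$
within $O(F^{1/3})$ of a resonance. In particular
$\E\|f(H)\delta_x\|^2\le CF^{1/3}$. We can therefore replace
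$g((n-x)/\ell)$ by $g(n/\ell)$.

\medskip\noindent\emph{Saturation.}
For every $K\ge2$ we claim that
\begin{equation}
\E\sum_n|\rho^f_\tau(n)-\rho^f_\infty(n)|
\le2\,\E\sum_{|n|>K\ell}\rho^f_\infty(n)+C_KF^{1/3}\ell/\tau .
\label{sat}
\end{equation}
The reason is that eigenvectors with close energies are locally almost
proportional in one dimension \cite{GDP}, so their interference is almost
nonnegative. Put
$\mathcal W_{\alpha\beta}=\phi_\alpha(x)\phi_\beta(n)
-\phi_\beta(x)\phi_\alpha(n)$. The inequality $ab\ge-(a-b)^2/4$ gives
\begin{align}
\rho^f_\tau(n)-\rho^f_\infty(n)
&=\sum_{\alpha\ne\beta}\frac{f(E_\alpha)f(E_\beta)\,
\phi_\alpha(x)\phi_\beta(x)\phi_\alpha(n)\phi_\beta(n)}
{1+\tau^2(E_\alpha-E_\beta)^2}\notag\\
&\ge-\frac14\sum_{\alpha,\beta}
\frac{f(E_\alpha)f(E_\beta)\,\mathcal W_{\alpha\beta}^2}
{1+\tau^2(E_\alpha-E_\beta)^2}.
\label{interf}
\end{align}
For $|n|\le K\ell$ and an interval $J$ as above, we show that
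\begin{equation}
\E\,\Omega_J(n)\le C_K|J|^2,\qquad
\Omega_J(n)=\sum_{E_\alpha,E_\beta\in J}\mathcal W_{\alpha\beta}^2 .
\label{wedge}
\end{equation}
If $|J|\ge1/\ell$, this follows from
$\Omega_J(n)\le2\|P_J\delta_x\|^2\|P_J\delta_n\|^2$.

Let $|J|<1/\ell$, with center $E$, and let $\mathbf 1_x$ project on the
sites $\ge x$. The operator $P_J[\mathbf 1_x,H-E]P_J$ has rank at most two
and norm at most $|J|$. Its squared Hilbert--Schmidt norm is
$\Omega_J(x-1)$, so $\Omega_J(x-1)\le2|J|^2$. For general $n$, truncating
the solution at energy $E$ that vanishes at $n$ gives
\[
\delta_n=a_0\delta_x+a_1\delta_{x-1}+(H-E)w,\qquad
|a_1|\le CM,\quad\|w\|\le CM\sqrt{K\ell}.
\]
The term $a_0\delta_x$ cancels in $\mathcal W_{\alpha\beta}$. Hence
$\Omega_J(n)\le CM^2|J|^2(1+K\ell\|P_J\delta_x\|^2)$, which proves
Eq.~(\ref{wedge}).

Now sum $\mathcal W_{\alpha\beta}^2$ over the pairs in the windows with
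$|E_\alpha-E_\beta|\le\omega$. The mean is at most $C_KF^{1/3}\omega$. For
$\omega\le F^{1/3}$ this follows by covering the pairs with
$O(F^{1/3}/\omega)$ intervals of length $2\omega$. For larger $\omega$,
the sum over all pairs has mean at most $C_KF^{2/3}$. The last sum in
Eq.~(\ref{interf}) therefore has mean at most $C_KF^{1/3}/\tau$. The two
profiles have equal total mass, so their distance is twice the sum of the
negative parts of their difference. This proves Eq.~(\ref{sat}).

By Eq.~(\ref{tail}), the first term on the right of Eq.~(\ref{sat}) is at
most $CK^{-1/2}F^{1/3}$. Since $\tau/\ell\to\infty$, we may set
$\tau=\infty$. The two windows then contribute additively, and from now on
$f$ denotes one of them. Equation~(\ref{sat}) holds for this $f$ as well.

\medskip\noindent\emph{A finite chain.}
Let $K'\ge2K$ and $b=\lfloor K'\ell/2\rfloor$. Let $H'$ be the Hamiltonian
on $-2b\le n<2b$ with boundary conditions $u(-2b-1)=0$ and
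$\arg z_b=\vartheta$ modulo $\pi$. The angle $\vartheta$ is uniform and
independent of the disorder. It amounts to a real potential on the last
site. Primes will mark the profiles of $H'$.

Let $u$ be the solution that satisfies the left condition. The Wronskian
identity gives $\partial_E\arg z_b=-\sum_nu(n)^2/|z_b|^2$. Changing
variables from $\vartheta$ to $E$, we obtain for bounded $g$
\begin{equation}
\E_\vartheta\sum_ng(n/\ell)\rho'^f_\infty(n)
=\frac1\pi\int dE\,f(E)^2\,\frac{u(x)^2}{|z_b|^2}\,
\frac{\sum_ng(n/\ell)u(n)^2}{\sum_nu(n)^2}.
\label{KR}
\end{equation}
Put $E=E_c+F^{1/3}\lambda$. We have
$u(2j)^2=|z_j|^2\sin^2(\arg z_j+k)/\sin k$. By Eq.~(\ref{X}),
$|\zeta_j/\zeta_0|\to1$ in every moment, uniformly for $0\le j<N$. Up to
an error that vanishes in mean, $F^{-1/3}$ times Eq.~(\ref{KR}) is
therefore
\begin{equation}
\int\frac{f_0(\lambda)^2\,d\lambda}{2\pi\sin k}\,
[1-\cos(2\theta_j+2k)]\,\Psi(\lambda),\qquad
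\Psi=e^{X_0-X_b}\,\frac{\sum_ng(n/\ell)u(n)^2}{\sum_nu(n)^2}.
\label{Psi}
\end{equation}
All moments of $\Psi$ are bounded, by Eq.~(\ref{mom}).

To find the limit of $\Psi$, label the cell $m$ by $y=2m/\ell$, so that
$\epsilon_m=F^{1/3}(\lambda+y)$. On groups of $N$ cells, Eq.~(\ref{avg})
removes the harmonics from the conditional mean and variance of
Eq.~(\ref{X}). What remains is a drift $\sigma^2\epsilon_m^2$ and a
variance $2\sigma^2\epsilon_m^2$ per cell. A vector martingale with
uniformly vanishing increments, whose conditional covariance converges in
probability to a continuous deterministic function, converges to the
Gaussian martingale with that covariance \cite{EK}. Hence, as a process on
$[-K',K']$,
\begin{equation}
X_m-X_0\ \Longrightarrow\
W(\sigma^2S_\lambda(y))+\sigma^2S_\lambda(y)/2 .
\label{BM}
\end{equation}
Moreover,
\[
u(2m)^2+u(2m-1)^2=|z_m|^2[1-\cos k\cos(2\arg z_m+k)]/\sin k .
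\]
By Eqs.~(\ref{avg}) and (\ref{BM}), the ratio of sums in $\Psi$ becomes
$\int ge^X/\int e^X$, for continuous or piecewise continuous $g$. The
limit of $e^{X_0-X_b}$ is the Cameron--Martin density that reverses the
drift for $y>0$. Thus
\begin{equation}
\E\Psi(\lambda)\longrightarrow
\E\,\frac{\int_{-K'}^{K'}g\,e^{\widetilde Y}dy}
{\int_{-K'}^{K'}e^{\widetilde Y}dy},\qquad
\widetilde Y=W(\sigma^2S_\lambda)-\sigma^2|S_\lambda|/2 .
\label{lim}
\end{equation}

For self-averaging, take $\lambda\ne\lambda'$ with phases $\theta$ and
$\theta'$. The cross covariance of the two martingales contains only the
factors $e^{\pm2i(\theta+\theta')}$ and $e^{\pm2i(\theta-\theta')}$. The
first averages to zero by the proof of Eq.~(\ref{avg}) with $s=2$. For the
second, Eq.~(\ref{theta}) shows that over $N$ cells $\theta-\theta'$ is
linear with slope $(\lambda'-\lambda)F^{1/3}/\sin k$, up to an error of
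mean size $O(F^{1/12})$. Since $NF^{1/3}\to\infty$, on each group of $N$
cells
\begin{equation}
\E\Bigl|\frac1N\sum_me^{2i(\theta_m-\theta_m')}\Bigr|^2\longrightarrow0 .
\label{two}
\end{equation}
So $\Psi(\lambda)$ and $\Psi(\lambda')$ become independent, and the
variance of $\int f_0^2\Psi\,d\lambda$ tends to zero.

The cosine in Eq.~(\ref{Psi}) is removed by the average over starting
cells, because
\[
\frac1N\sum_{j=0}^{N-1}\Bigl|\int f_0^2e^{2i\theta_j}\Psi\,d\lambda\Bigr|^2
=\iint f_0(\lambda)^2f_0(\lambda')^2\Psi(\lambda)\Psi(\lambda')\,
\frac1N\sum_{j=0}^{N-1}e^{2i(\theta_j-\theta_j')}\,d\lambda\,d\lambda'
\]
has vanishing mean by Eq.~(\ref{two}). Expression (\ref{Psi}) therefore
converges, in mean over the disorder and $j$, to the integral of the limit
(\ref{lim}) against $f_0^2\,d\lambda/(2\pi\sin k)$.

\medskip\noindent\emph{Return to the infinite chain.}
The proof of Eq.~(\ref{sat}) applies to $H'$, with $C_K$ independent of
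$K'$. To bound the tail term for $H'$, take $g$ to be the indicator of
$|y|>K$ in Eq.~(\ref{lim}). The limit is at most
$\E[\int_{|y|>K}e^{\widetilde Y}/\int_{\mathbb R}e^{\widetilde Y}]$, which
does not depend on $K'$ and vanishes as $K\to\infty$.

At finite times the two chains can be compared directly. Expand
$e^{-itH}\delta_x$ and $e^{-itH'}\delta_x$ in the hopping. The terms of
order $r<K'\ell/2$ coincide, and the $r$th term has norm at most
$(2|t|)^r/r!$. The two vectors are thus exponentially close for
$|t|\le K'\ell/20$. The Fourier transform of $f$ decays rapidly beyond
times $F^{-1/3}\ll\ell$. So the filtered packets agree to all orders in
$F$ for $|t|\le K'\ell/40$. For fixed $s>0$ this gives
\[
\E\sum_n|\rho^f_{s\ell}(n)-\rho'^f_{s\ell}(n)|
\le CF^{1/3}[e^{-K'/(40s)}+o(1)] .
\]
Combining this with Eq.~(\ref{sat}) for both chains, we get
\[
\limsup_{F\to0}F^{-1/3}\,\E\sum_n|\rho^f_\infty(n)-\rho'^f_\infty(n)|
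\le\varepsilon_K+C_K/s+Ce^{-K'/(40s)},
\]
where $\varepsilon_K\to0$ as $K\to\infty$, and $\E$ includes the averages
over $\vartheta$ and $j$. Since $\rho^f_\infty$ does not depend on
$\vartheta$, the bound persists when $\rho'^f_\infty$ is replaced by its
average over $\vartheta$.

Now let $K'$, $s$, $K$ and $D$ tend to infinity, in that order. We have
$\sigma^2S_\lambda(y)=S_{\sigma^{2/3}\lambda}(\sigma^{2/3}y)$, so the
$\lambda$ integral of the limit (\ref{lim}) becomes
$\int g(y)\Pi(\sigma^{2/3}y)\,dy$. Since $2\sin k=\sqrt{4-\Delta^2}$,
adding the two resonances gives Eq.~(\ref{II}).

Finally we bound $\Pi$ from below. The quantity $|S_\lambda(y)|$ is
comparable to $|y|(\lambda^2+y^2)$, and $\sup_s[W(s)-|s|/4]$ has finite
mean. Hence $\E\log\int e^{Y_\lambda}\le C-\log(1+\lambda^2)$. Jensen's
inequality then gives
\begin{equation}
\Pi(y)\ge c\int(1+\lambda^2)\,e^{-C|y|(\lambda^2+y^2)}\,d\lambda
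\ge c\,|y|^{-3/2}e^{-C|y|^3}.
\end{equation}
Thus $m_q>0$, which completes the proof of Result II. This bound also
shows that the power $R^{-1/2}$ and the cubic exponent in Eq.~(\ref{I})
are both sharp on the scale $F^{-2/3}$.

\section{Conclusion}

The weaker localization of resonant dimers observed in Ref.~\cite{DSD}
obeys an exact law, Eq.~(\ref{moments}). The mean-square displacement
saturates at order $1/F$, the geometric mean of the orders for a perfect
chain and for unpaired disorder. It is carried by a fraction of order
$F^{1/3}$ of the packet, spread over a length $F^{-2/3}$. Averaging over
any time much longer than $F^{-2/3}$ gives the saturated value, so the
Bloch period $2\pi/F$ plays no role. The bulk of the packet stays near its
starting site. For this reason the IPR does not vanish with the field, and
the moments are the better probe of the resonance.

Of the three paired lattices simulated in Ref.~\cite{DSD}, our results
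cover $\Delta=1$ and $\Delta=3$, together with all their unpaired
counterparts. We have not treated the paired lattice at the threshold
$\Delta=2$, where the resonance meets a band edge, or at the isolated
values $\sqrt2$ and $2\sqrt2$. The constants $m_q$ are fixed by
Eq.~(\ref{Pi}), but we have not evaluated them in closed form. They do not
depend on the lattice, so the predicted dependence on field, concentration
and site energies can be tested without knowing them.

\end{document}
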